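\documentclass[acmsmall,screen,nonacm]{acmart}
\usepackage{mathpartir,mathtools,stmaryrd}

\newcommand{\D}{\mathcal D}
\newcommand{\CC}{\mathcal C}
\newcommand{\de}[1]{\llbracket #1\rrbracket}
\newcommand{\sure}[1]{\lceil #1\rceil}
\newcommand{\nd}{\mathbin{\&}}
\newcommand{\triple}[3]{\langle #1\rangle\;#2\;\langle #3\rangle}
\newcommand{\skp}{\mathsf{skip}}
\newcommand{\ite}[3]{\mathsf{if}\ #1\ \mathsf{then}\ #2\ \mathsf{else}\ #3}
\newcommand{\whl}[2]{\mathsf{while}\ #1\ \mathsf{do}\ #2}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\upc}{\mathord{\uparrow}}
\newcommand{\irule}[3]{\inferrule{#2}{#3}\;\textsc{#1}}
\newtheorem{remark}{Remark}

\begin{document}
\title{A Short Soundness Proof for Demonic Outcome Logic}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Demonic Outcome Logic, due to Zilberstein, Kozen, Silva, and Tassarotti, specifies the output distributions of programs that make both random and adversarial choices. Its soundness was originally derived from the monad laws and order theory of a convex powerdomain. In this paper, we give a shorter, self-contained proof of the same theorem. Once the adversary is fixed, a program is a stochastic matrix, and the rules follow from linearity and one averaging identity. We also treat the four rules for loops. All of them follow from a single lemma that expands an output of the loop as a geometric mixture of distributions satisfying the postcondition. The argument uses no infinite products and no external termination theorem.
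\end{abstract}

\maketitle

\section{Introduction}

A program that flips coins and also lets an adversary make choices has many possible output distributions. Demonic Outcome Logic \cite{dol} proves triples $\triple\varphi C\psi$, which say that all of these distributions satisfy $\psi$ whenever the input distribution satisfies $\varphi$. Its main theorem is \emph{soundness} \cite[\S4.3]{dol}:
\[
  \vdash\triple\varphi C\psi \qquad\Longrightarrow\qquad \vDash\triple\varphi C\psi .
\]
The theorem covers eleven rules. Four more rules, for loops, are justified separately \cite[\S5]{dol}.

The original proof, the only one that we know of, calculates with whole sets of distributions. It passes through the monad laws and seven further lemmas, which relate mixtures, up-closure, Kleisli extension, and satisfaction \cite[Appendices B.2, C.1, C.2]{dol}. The loop rules need an invariant lemma about minimum termination probabilities, an infinite product, and a theorem imported from the weakest pre-expectation calculus \cite[Appendix D]{dol}.

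We prove that each of the fifteen rules preserves validity, for the same programs, assertions, and semantics. We assume no lemma of \cite{dol}. The simplification comes from three ideas.
\begin{enumerate}
\item \textsf{\emph{Fixing the Adversary.}} We follow one stochastic matrix at a time. The splitting rules then say that matrix multiplication is linear. Up-closure affects only the row for divergence, which is arbitrary anyway, so the lemmas about the order disappear.

\item \textsf{\emph{Averaging.}} One identity gives both the rule for sequential composition and the convexity of assertions needed for nondeterministic choice.

\item \textsf{\emph{Cancellation for Loops.}} Suppose that every output of a loop is a fixed fraction of a model of $\psi$, mixed with another output. Then every output satisfies $\psi$. This gives termination and the final distribution together, so each loop rule only has to supply the fraction.
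\end{enumerate}
Section~\ref{sec:overview} illustrates these ideas. Section~\ref{sec:sem} puts the semantics in matrix form, Section~\ref{sec:logic} proves the main theorem, and Section~\ref{sec:loops} extends it to the loop rules. Sections~\ref{sec:related} and~\ref{sec:conc} discuss related work and conclude.

\section{An Overview of Soundness by Linearity}
\label{sec:overview}

\subsection{From Adversaries to Matrices}

Suppose that $x$ holds a fair coin and an adversary chooses a Boolean $y$. For each current state, the adversary selects a distribution of next states. These distributions are the rows of a stochastic matrix $K$, and the input distribution $\mu$ becomes $\mu K$. For example, the adversary that copies the coin sends each $\sigma$ to $\sigma[y\coloneqq\sigma(x)]$ with probability $1$.

The logic permits case analysis on the coin. This is sound because the same matrix can be applied to each case:
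\[
  (\tfrac12\mu_1+\tfrac12\mu_2)K=\tfrac12\,\mu_1K+\tfrac12\,\mu_2K .
\]
Sequential composition needs one more step. While running $C_2$, an adversary for $C_1;C_2$ may remember the state in which $C_1$ started. Averaging over that state gives a single matrix for $C_2$ with the same final distribution.

\subsection{Reasoning about Loops by Cancellation}

In the adversarial von Neumann trick \cite[\S6.2]{dol}, an adversary picks a bias between $\varepsilon$ and $1-\varepsilon$, two coins with that bias are flipped, and this repeats until they differ. Let $\psi$ say that the coins differ and the first is fair. Each round moves at least a fraction $q=2\varepsilon(1-\varepsilon)$ of the mass into $\psi$. So every output has the form $\nu=q\beta_0+(1-q)\nu_1$, where $\beta_0$ satisfies $\psi$ and $\nu_1$ is again an output from the loop invariant. Repeating this for $\nu_1$, and so on, gives
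\[
  \nu=q\beta_0+q(1-q)\beta_1+q(1-q)^2\beta_2+\cdots .
\]
This is a mixture of models of $\psi$, and hence a model of $\psi$.

\section{Denotational Semantics in Matrix Form}
\label{sec:sem}

\subsection{States, Distributions, and Commands}
\label{sec:model}

We recall the model of \cite[\S3]{dol}. Let $\Sigma$ be the countable set of states and let $\Sigma_\bot=\Sigma\cup\{\bot\}$, where $\bot$ stands for divergence. The letters $\sigma,\tau$ range over $\Sigma$, and $s$ ranges over $\Sigma_\bot$. Let $\D$ be the set of probability distributions on $\Sigma_\bot$, written as row vectors, and let $\delta_s$ be the point mass at $s$. For a predicate $P$ on $\Sigma$, we write $\mu(P)$ for the mass of the states satisfying $P$. For $A,A'\subseteq\D$, define
\[
  A\oplus_pA'=\{p\mu+(1-p)\mu'\mid\mu\in A,\ \mu'\in A'\},
  \qquad
  A\nd A'=\bigcup_{p\in[0,1]}A\oplus_pA' .
\]
Let $\upc\mu=\{\nu\in\D\mid\nu(\sigma)\ge\mu(\sigma)\text{ for all }\sigma\in\Sigma\}$. The domain $\CC$ consists of the nonempty convex sets $A\subseteq\D$ that are closed under pointwise convergence on $\Sigma$ and are \emph{up-closed}, meaning that $\upc\mu\subseteq A$ for all $\mu\in A$. A map $f\colon\Sigma\to\CC$ acts on sets by
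\[
  f^\dagger(A)=\Big\{\sum_{s\in\supp\mu}\mu(s)\,\nu_s\ \Big|\ \mu\in A,\ \ \nu_\sigma\in f(\sigma),\ \ \nu_\bot\in\D\Big\}.
\]
Each command denotes a map $\de C\colon\Sigma\to\CC$:
\begin{align*}
  \de\skp(\sigma)&=\{\delta_\sigma\}
  & \de{C_1\nd C_2}(\sigma)&=\de{C_1}(\sigma)\nd\de{C_2}(\sigma)\\
  \de{x\coloneqq e}(\sigma)&=\{\delta_{\sigma[x\coloneqq e(\sigma)]}\}
  & \de{C_1\oplus_eC_2}(\sigma)&=\de{C_1}(\sigma)\oplus_{e(\sigma)}\de{C_2}(\sigma)\\
  \de{C_1;C_2}(\sigma)&=\de{C_2}^\dagger(\de{C_1}(\sigma)).
\end{align*}
A conditional denotes the branch selected by its guard. For $W=\whl eC$, let $\Phi(f)(\sigma)$ be $f^\dagger(\de C(\sigma))$ if $\sigma\vDash e$, and $\{\delta_\sigma\}$ otherwise. The loop denotes the least fixed point of $\Phi$ under reverse inclusion:
\begin{equation}\label{eq:fix}
  \de W=\Phi(\de W)=\bigcap_{j\ge0}\Phi^j(\lambda\sigma.\,\D).
\end{equation}
This model is standard. Appendix~\ref{app:model} checks that it is well defined.

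\subsection{Resolutions and Linearity}

\begin{definition}[Resolution]
A \emph{resolution} of $f\colon\Sigma\to\CC$ is a stochastic matrix $K$ on $\Sigma_\bot$ whose row $K_\sigma$ lies in $f(\sigma)$ for every $\sigma\in\Sigma$. The row $K_\bot$ is unconstrained. A resolution of a command $C$ is a resolution of $\de C$.
\end{definition}

Write $C[A]$ for $\de C^\dagger(A)$, and $C[\mu]$ for $C[\{\mu\}]$. Denotations are nonempty, so rows outside the support of $\mu$ can always be filled in. The definition of $\dagger$ therefore reads
\[
  C[A]=\{\mu K\mid\mu\in A,\ K\text{ resolves }C\}.
\]
Since each map $\mu\mapsto\mu K$ is linear,
\begin{equation}\label{eq:lin}
  C[A\star A']\ \subseteq\ C[A]\star C[A']
  \qquad\text{for }\star\in\{\cap,\ \oplus_p,\ \&\}.
\end{equation}

\begin{lemma}\label{lem:up}
$C[\upc\mu]=C[\mu]$.
\end{lemma}
\begin{proof}
The members of $\upc\mu$ are obtained by redistributing the mass $\mu(\bot)$. They are thus the vectors $\mu J$, where $J$ resolves $\skp$. If $K$ resolves $C$, then so does $JK$, since it differs from $K$ only in row $\bot$. Hence $(\mu J)K=\mu(JK)\in C[\mu]$. The other inclusion holds because $\mu\in\upc\mu$.
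\end{proof}

\subsection{Averaging}

A subset of $\D$ is \emph{countably convex} if it contains every countable mixture of its members. Every set in $\CC$ is countably convex, since a countable mixture is the limit of its normalized partial sums.

\begin{lemma}[Averaging]\label{lem:avg}
Let $(A_x)_{x\in X}$ be a countable family of countably convex subsets of $\D$. Let $\xi=\sum_iw_i\xi_i$ be a countable mixture of distributions on $X$, and for each $i$ let $K^{(i)}$ be a matrix with rows $K^{(i)}_x\in A_x$. Then there is one matrix $K$ with rows $K_x\in A_x$ such that
\[
  \sum_iw_i\,\xi_iK^{(i)}=\xi K .
\]
\end{lemma}
\begin{proof}
Take $K_x=\sum_i\frac{w_i\xi_i(x)}{\xi(x)}K^{(i)}_x$ if $\xi(x)>0$, and any $K^{(i)}_x$ otherwise.
\end{proof}

\begin{corollary}\label{cor:avg}
\textup{(a)} If $A$ and $A'$ are countably convex, then so are $A\nd A'$ and $A\oplus_pA'$.

\noindent\textup{(b)} $(C_1;C_2)[A]\subseteq C_2[C_1[A]]$ for every $A\subseteq\D$.
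\end{corollary}
\begin{proof}
(a) Apply the lemma to the two-element family $(A,A')$. In the case of $\oplus_p$, every $\xi_i$ equals $(p,1-p)$, and so does $\xi$.

(b) Every resolution $M$ of $C_1;C_2$ has rows $M_s=K_sL^{(s)}$, where $K$ resolves $C_1$ and each $L^{(s)}$ resolves $C_2$. For $s\in\Sigma$ this is the definition of sequencing. For $s=\bot$, take $K_\bot=\delta_\bot$ and $L^{(\bot)}_\bot=M_\bot$. By the lemma, $\mu M=\sum_s\mu(s)K_sL^{(s)}=(\mu K)L$ for one resolution $L$ of $C_2$.
\end{proof}

\section{Soundness of Demonic Outcome Logic}
\label{sec:logic}

\subsection{Outcome Assertions and Triples}

Assertions are generated from state predicates $P$ by
\[
  \varphi\Coloneqq\top\mid\bot\mid\sure P\mid\varphi\land\psi\mid\varphi\oplus_p\psi\mid\varphi\nd\psi .
\]
We identify an assertion with its set of models. Thus $\top$ is $\D$, the assertion $\bot$ is $\emptyset$, and $\sure P=\{\mu\mid\mu(P)=1\}$. The connectives are the set operations in \eqref{eq:lin}, and $\Rightarrow$ is inclusion. The three kinds of atom are countably convex, and intersections preserve this property. So by Corollary~\ref{cor:avg}(a), \emph{every assertion is countably convex}.

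A triple is \emph{valid} if $C[\upc\mu]\subseteq\psi$ for every $\mu\in\varphi$. By Lemma~\ref{lem:up},
\[
  \vDash\triple\varphi C\psi\qquad\text{iff}\qquad C[\varphi]\subseteq\psi .
\]

\subsection{Inference Rules}

\begin{figure}
\small
\begin{mathpar}
\irule{Skip}{\;}{\triple\varphi\skp\varphi}

\irule{Assign}{\;}{\triple{\varphi[e/x]}{x\coloneqq e}\varphi}

\irule{Seq}{\triple\varphi{C_1}\vartheta\\\triple\vartheta{C_2}\psi}{\triple\varphi{C_1;C_2}\psi}

\irule{Prob}{\varphi\Rightarrow\sure{e=p}\\\triple\varphi{C_1}{\psi_1}\\\triple\varphi{C_2}{\psi_2}}{\triple\varphi{C_1\oplus_eC_2}{\psi_1\oplus_p\psi_2}}

\irule{Nondet}{\triple{\sure P}{C_1}{\psi_1}\\\triple{\sure P}{C_2}{\psi_2}}{\triple{\sure P}{C_1\nd C_2}{\psi_1\nd\psi_2}}

\irule{If1}{\varphi\Rightarrow\sure e\\\triple\varphi{C_1}\psi}{\triple\varphi{\ite e{C_1}{C_2}}\psi}

\irule{If2}{\varphi\Rightarrow\sure{\lnot e}\\\triple\varphi{C_2}\psi}{\triple\varphi{\ite e{C_1}{C_2}}\psi}

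\irule{Prob Split}{\triple{\varphi_1}C{\psi_1}\\\triple{\varphi_2}C{\psi_2}}{\triple{\varphi_1\oplus_p\varphi_2}C{\psi_1\oplus_p\psi_2}}

\irule{ND Split}{\triple{\varphi_1}C{\psi_1}\\\triple{\varphi_2}C{\psi_2}}{\triple{\varphi_1\nd\varphi_2}C{\psi_1\nd\psi_2}}

\irule{Consequence}{\varphi'\Rightarrow\varphi\\\triple\varphi C\psi\\\psi\Rightarrow\psi'}{\triple{\varphi'}C{\psi'}}

\irule{Constancy}{\triple\varphi C\psi\\\mathsf{mod}(C)\cap\mathsf{fv}(P)=\emptyset}{\triple{\varphi\land\sure P}C{\psi\land\sure P}}
\end{mathpar}
\caption{The inference rules of \cite[\S4.3]{dol}. The commands may contain loops.}
\label{fig:rules}
\end{figure}

Figure~\ref{fig:rules} lists the rules that define $\vdash$. As in \cite{dol}, the side condition of \textsc{Constancy} means that $C$ assigns to no variable of $P$ and that $C$ terminates. We only need termination from each state $\sigma$ in the support of a model of the precondition, in the sense that $\nu(\bot)=0$ for all $\nu\in\de C(\sigma)$.

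\begin{theorem}[Soundness]\label{thm:sound}
Every rule of Figure~\ref{fig:rules} takes valid premises to a valid conclusion. Hence $\vdash\triple\varphi C\psi$ implies $\vDash\triple\varphi C\psi$.
\end{theorem}
\begin{proof}
Below, $\mu$ is a model of the precondition of the conclusion, and $K$ resolves its command.
\begin{itemize}
\item \textsc{Prob Split} and \textsc{ND Split} follow from \eqref{eq:lin}, \textsc{Seq} from Corollary~\ref{cor:avg}(b), and \textsc{Consequence} from the monotonicity of $C[-]$.

\item \textsc{Skip} and \textsc{Assign}. Substitution commutes with the connectives, so \eqref{eq:lin} and induction on $\varphi$ reduce both rules to atoms. The cases $\top$ and $\bot$ are trivial. For $\sure P$, note that $\skp$ fixes each state, and $x\coloneqq e$ sends each state satisfying $P[e/x]$ to one satisfying $P$.

\item \textsc{If1} and \textsc{If2}. On the support of $\mu$, the conditional and the selected branch have the same denotation.

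\item \textsc{Prob}. On the support of $\mu$ we have $K_\sigma=pK'_\sigma+(1-p)K''_\sigma$, where $K'$ resolves $C_1$ and $K''$ resolves $C_2$. So $\mu K=p\,\mu K'+(1-p)\,\mu K''\in\psi_1\oplus_p\psi_2$.

\item \textsc{Nondet}. For $\sigma\in\supp\mu$, the premises apply to $\delta_\sigma$ and give $K_\sigma\in\psi_1\nd\psi_2$. This assertion is countably convex, so it contains $\mu K$.

\item \textsc{Constancy}. The premise gives $\mu K\in\psi$. Lemma~\ref{lem:frame} below gives $K_\sigma\in\sure P$ for each $\sigma\in\supp\mu$, so $\mu K\in\sure P$.\qedhere
\end{itemize}
\end{proof}

The last case uses the fact that a terminating program preserves predicates on variables that it does not assign. The original proof takes this as evident. We include an argument, because divergence can produce arbitrary states in this model.

\begin{lemma}\label{lem:frame}
If $\sigma\vDash P$, and $C$ terminates from $\sigma$ and assigns to no variable of $P$, then $\de C(\sigma)\subseteq\sure P$.
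\end{lemma}
\begin{proof}
Let $T$ be the stochastic matrix that fixes the states satisfying $P$ and sends everything else to $\bot$. Call $f$ \emph{stable} if $f(\tau)T\subseteq f(\tau)$ for all $\tau\vDash P$. It suffices to show that $\de C$ is stable: for $\nu\in\de C(\sigma)$, termination then gives $0=(\nu T)(\bot)=1-\nu(P)$.

Stability holds for $\skp$, for the permitted assignments, and for $\lambda\sigma.\,\D$. It is preserved by conditionals and intersections, and by both choices since $T$ is linear. In view of \eqref{eq:fix}, only composition remains. Let $f,g$ be stable, let $\tau\vDash P$ and $\rho\in f(\tau)$, and let $L$ resolve $g$. Form $L'$ from $L$ as follows. Replace each row $L_s$ with $s\vDash P$ by $L_sT$. Replace row $\bot$ by the $\rho$-weighted average of $L_sT$ over all other $s$, if these have positive mass. Then $L'$ resolves $g$, and $(\rho L)T=(\rho T)L'\in g^\dagger(f(\tau))$.
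\end{proof}

\section{Analyzing Loops}
\label{sec:loops}

\begin{figure}
\small
\begin{mathpar}
\irule{Zero-One}{\varphi\Rightarrow\sure e\\\psi\Rightarrow\sure{\lnot e}\\\triple\varphi C{\varphi\nd\psi}\\\triple\varphi W{\sure{\lnot e}\oplus_p\top}}{\triple\varphi W\psi}

\irule{Bounded Variant}{\varphi_0\Rightarrow\sure{\lnot e}\\\forall n\in\{1,\dots,N\}.\ \ \varphi_n\Rightarrow\sure e\ \text{ and }\ \triple{\varphi_n}C{\chi_{n-1}\oplus_p\chi_N}}{\triple{\chi_N}W{\varphi_0}}

\irule{Bounded Rank}{\sure{P\land e}\Rightarrow\sure{\ell\le r\le h}\\\forall k.\ \triple{\sure{P\land e\land r=k}}C{\sure{P\land r<k}\oplus_p\sure P}}{\triple{\sure P}W{\sure{P\land\lnot e}}}

\irule{Progressing Rank}{\forall k.\ \triple{\sure{P\land e\land r=k}}C{\sure{P\land r\le k-d(k)}\oplus_{p(k)}\sure{P\land r\le k+u(k)}}}{\triple{\sure P}W{\sure{P\land\lnot e}}}
\end{mathpar}
\caption{The rules of \cite[\S5 and Appendix D.3]{dol} for $W=\whl eC$. Here $\chi_n=\varphi_0\nd\cdots\nd\varphi_n$ and $u(k)=p(k)d(k)/(1-p(k))$.}
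\label{fig:loops}
\end{figure}

Fix $W=\whl eC$. Figure~\ref{fig:loops} shows the loop rules. In the first three, $p>0$ is a constant. In \textsc{Bounded Rank}, the rank $r$ is an integer-valued expression.

We take \textsc{Progressing Rank} in its general form. There $r$ is rational-valued and nonnegative on $P$, and $p\colon\mathbb Q_{\ge0}\to(0,1]$ and $d\colon\mathbb Q_{\ge0}\to\mathbb Q_{>0}$ are nonincreasing. If $p(k)=1$, then $u(k)$ may have any value. Positivity of $d$ is explicit in \cite{mmkk} and must be read into \cite{dol}, since $d=0$ would prove that $\whl{x>0}\skp$ terminates.

\begin{theorem}[Soundness for Loops]\label{thm:loops}
Every rule of Figure~\ref{fig:loops} takes valid premises to a valid conclusion.
\end{theorem}

The rest of this section proves the theorem.

\subsection{The Cancellation Lemma}

Let $B=\ite eC\skp$. A \emph{run} is a sequence $\mu_0,\mu_1,\ldots$ with $\mu_{n+1}=\mu_nK^{(n)}$, where each $K^{(n)}$ resolves $B$. States satisfying $\lnot e$ are absorbing, so $\mu_n(\lnot e)$ is nondecreasing along a run.

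\begin{lemma}[Cancellation]\label{lem:cancel}
Let $\chi$ and $\psi\subseteq\sure{\lnot e}$ be assertions, and let $q\in(0,1]$. If every run starting in $\chi$ visits $\psi\oplus_q\chi$, then $W[\chi]\subseteq\psi$.
\end{lemma}
\begin{proof}
By \eqref{eq:fix} we have $\de W=\de{B;W}$, so $W[\mu]\subseteq W[B[\mu]]$ by Corollary~\ref{cor:avg}(b). Given $\nu\in W[\chi]$, we can therefore choose a run from $\chi$, step by step, such that $\nu\in W[\mu_n]$ for all $n$. This run visits $\psi\oplus_q\chi$, and $W[\psi]=\psi$. So \eqref{eq:lin} gives
\[
  W[\chi]\ \subseteq\ W[\psi\oplus_q\chi]\ \subseteq\ \psi\oplus_qW[\chi].
\]
Starting from any $\nu_0\in W[\chi]$, write $\nu_i=q\beta_i+(1-q)\nu_{i+1}$ with $\beta_i\in\psi$ and $\nu_{i+1}\in W[\chi]$. Then $\nu_0=\sum_{i\ge0}q(1-q)^i\beta_i$, which lies in $\psi$ by countable convexity.
\end{proof}

\subsection{Variants and Ranking Functions}

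\begin{proof}[Proof of \textsc{Bounded Variant}]
If some $\varphi_k$ is empty, then so is $\chi_N$, and we are done. Otherwise $\varphi_0=\chi_0\subseteq\cdots\subseteq\chi_N$. Let $1\le n\le N$. For every $k\le n$ we have $B[\varphi_k]\subseteq\chi_{n-1}\oplus_p\chi_N$. This follows from the premise if $k\ge1$, and from $B[\varphi_0]=\varphi_0$ if $k=0$. By \eqref{eq:lin} and convexity, $B[\chi_n]\subseteq\chi_{n-1}\oplus_p\chi_N\subseteq\chi_N$, and therefore
\[
  B[\chi_n\oplus_q\chi_N]\ \subseteq\ (\chi_{n-1}\oplus_p\chi_N)\oplus_q\chi_N\ \subseteq\ \chi_{n-1}\oplus_{pq}\chi_N .
\]
A run from $\chi_N=\chi_N\oplus_1\chi_N$ thus lies in $\varphi_0\oplus_{p^N}\chi_N$ after $N$ steps. Apply Lemma~\ref{lem:cancel}.
\end{proof}

\begin{proof}[Proof of \textsc{Bounded Rank} and \textsc{Progressing Rank}]
Take a run from $\sure P$. The premises, applied to point masses, show that it stays in $\sure P$. We prove that $\mu_n(e)\to0$. The run then visits $\sure{P\land\lnot e}\oplus_{1/2}\sure P$ as soon as $\mu_n(\lnot e)\ge\frac12$, and Lemma~\ref{lem:cancel} applies.

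For \textsc{Bounded Rank}, let $H=h$ and $(a,b)=(p,1)$. For \textsc{Progressing Rank}, let $H$ be any positive rational and $(a,b)=(p(H),d(H))$. In both cases, from a state satisfying $P\land e\land r\le H$, the body lowers $r$ by at least $b>0$ with probability at least $a>0$. Put $y_n(t)=\mu_n(e\land r\le t)$. The mass whose rank is lowered either stays in the loop or has just left it, so for $t\le H$,
\[
  a\,y_n(t)\ \le\ y_{n+1}(t-b)+\big(\mu_{n+1}(\lnot e)-\mu_n(\lnot e)\big).
\]
The difference on the right tends to $0$, since $\mu_n(\lnot e)$ converges. Hence $y_n(t-b)\to0$ implies $y_n(t)\to0$. Since $r$ is bounded below on $P\land e$, the sequence $y_n(H-jb)$ is identically zero for some $j$. After $j$ steps we get $y_n(H)\to0$.

For \textsc{Bounded Rank} we are done, as $y_n(h)=\mu_n(e)$. For \textsc{Progressing Rank}, a step from rank $k$ leads to expected rank at most $k-p(k)d(k)+(1-p(k))u(k)\le k$. Markov's inequality, applied to each initial state separately, gives
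\[
  \mu_n(e)\ \le\ y_n(H)+\mu_n(r>H)\ \le\ y_n(H)+\sum_\sigma\mu_0(\sigma)\min\{1,\,r(\sigma)/H\}.
\]
Let $n\to\infty$ and then $H\to\infty$. The sum tends to $0$ by dominated convergence.
\end{proof}

\subsection{The Zero-One Law}

The last rule has a premise about the loop itself. To apply that premise to a run, we turn the run into an output.

\begin{lemma}\label{lem:run}
For every run, some $\nu\in W[\mu_0]$ satisfies $\nu(\lnot e)=\lim_n\mu_n(\lnot e)$.
\end{lemma}
\begin{proof}
In the columns $\tau\vDash\lnot e$, the entries of $K^{(n)}\cdots K^{(m)}$ are nondecreasing in $m$. Let $M^{(n)}$ be the stochastic matrix that has their limits in these columns and puts the remaining mass of each row on $\bot$. By monotone convergence, $M^{(n)}$ and $K^{(n)}M^{(n+1)}$ agree in these columns. Both are stochastic and vanish in the columns $\tau\vDash e$, so they are equal.

Thus $M^{(n)}_\sigma=K^{(n)}_\sigma M^{(n+1)}$ with $K^{(n)}_\sigma\in\de C(\sigma)$ if $\sigma\vDash e$, and $M^{(n)}_\sigma=\delta_\sigma$ otherwise. So if every $M^{(n)}$ resolves $f$, then every $M^{(n)}$ resolves $\Phi(f)$. They all resolve $\lambda\sigma.\,\D$, hence by \eqref{eq:fix} they resolve $W$. Take $\nu=\mu_0M^{(0)}$, which has the stated mass by monotone convergence.
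\end{proof}

\begin{proof}[Proof of \textsc{Zero-One}]
We may assume that $\varphi\ne\emptyset$. Then $\emptyset\ne C[\varphi]\subseteq\varphi\nd\psi$ forces $\psi\ne\emptyset$, so $\chi=\varphi\nd\psi$ contains both $\varphi$ and $\psi$. By \eqref{eq:lin} and the premises,
\[
  B[\chi]\subseteq\chi\nd\psi\subseteq\chi
  \qquad\text{and}\qquad
  W[\chi]\subseteq(\sure{\lnot e}\oplus_p\top)\nd\psi .
\]
So a run from $\chi$ stays in $\chi$, and every member of $W[\chi]$ gives $\lnot e$ mass at least $p$. By Lemma~\ref{lem:run}, each such run has $\mu_n(\lnot e)\ge p/2$ for some $n$. Write $\mu_n=t\beta+(1-t)\alpha$ with $\beta\in\psi$ and $\alpha\in\varphi$. Then $t=\mu_n(\lnot e)\ge p/2$, and splitting off $\frac p2\beta$ shows that $\mu_n\in\psi\oplus_{p/2}\chi$. Lemma~\ref{lem:cancel} gives $W[\varphi]\subseteq W[\chi]\subseteq\psi$.
\end{proof}

\begin{remark}
Within a derivation, the termination proviso of \textsc{Constancy} holds automatically, so soundness does not depend on how $\mathsf{mod}$ treats loops. To see this, add to the induction on derivations the claim that $C$ terminates from every state in the support of a model $\mu$ of the precondition. This is clear for \textsc{Skip} and \textsc{Assign}. For the loop rules it follows from validity, since their postconditions exclude divergence. Every other rule inherits it from its premises. For \textsc{Seq}, note that any state that $C_1$ can reach from $\supp\mu$ is in the support of a member of $C_1[\mu]\subseteq\vartheta$.
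\end{remark}

\section{Related Work}
\label{sec:related}

\subsubsection*{Program Logics}
The logic and the statements of Theorems~\ref{thm:sound} and~\ref{thm:loops} are due to Zilberstein et al.~\cite{dol}. We keep their observation that countable convexity of assertions justifies \textsc{Nondet}, and our cases for \textsc{Prob} and conditionals are theirs in matrix notation. The reweighting in Lemma~\ref{lem:avg} is Bayes' rule. They use it twice, in their proofs of associativity and of the convexity of assertions. What changes here is the reduction to \eqref{eq:lin}, the removal of the order, and the treatment of loops. Later outcome logics for concurrency \cite{pcol} and for oblivious adversaries \cite{opol} have different models and their own soundness theorems, which we do not address.

\subsubsection*{Programs as Linear Maps}
Kozen~\cite{kozen} interpreted probabilistic programs as linear operators, and this linearity underlies the splitting rules of logics such as Ellora \cite{ellora}. Fixing a scheduler to obtain stochastic matrices is standard for Markov decision processes; see, for example, Akshay et al.~\cite{akshay}. For programs without nondeterminism, our runs are the sequences of reachable distributions studied by Zilken et al.~\cite{zilken}. The convex model comes from He et al.~\cite{he} and Morgan et al.~\cite{mms}, and is developed in \cite{mm,tkp}. The result in Appendix~\ref{app:model} belongs to that line of work.

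\subsubsection*{Almost Sure Termination}
Zero-one laws for termination go back to Hart et al.~\cite{hsp}. The first three loop rules adapt rules of McIver and Morgan~\cite{mm}, and \textsc{Progressing Rank} adapts the rule of McIver et al.~\cite{mmkk}. Its justification in \cite{dol} invokes the version of that rule in Kaminski's thesis \cite[Theorem 6.8]{kaminski}. Our direct proof takes from \cite{mmkk} the idea of cutting the rank at a threshold $H$ and bounding the mass above it. Below the threshold, the inequality for $y_n(t)$ replaces the appeal to a variant rule and a zero-one law.

\subsubsection*{Cancellation of Convex Sets}
The last step of Lemma~\ref{lem:cancel} says that $R\subseteq A\oplus_qR$ implies $R\subseteq A$ for countably convex $A$. This is a form of R{\aa}dstr\"om's cancellation law \cite{radstrom}. The geometric series is familiar from the open mapping theorem and from Jameson's work on convex series \cite{jameson}. Our contribution is to apply it to the set of outputs of a demonic loop.

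\section{Conclusion}
\label{sec:conc}

The soundness of Demonic Outcome Logic follows from the linearity of each adversary and from one averaging identity. Its loop rules share a cancellation lemma, which turns a fixed fraction of progress into the whole postcondition. The proof never passes to a limit in an assertion except through a countable mixture. It therefore needs the same property of assertions for loops as for nondeterministic choice, namely countable convexity.

\appendix

\section{Existence of the Semantics}
\label{app:model}

The statement of soundness presupposes that the semantics is well defined. We verify this known fact so that the paper is self-contained. From Section~\ref{sec:sem} we use only Lemma~\ref{lem:avg}, Corollary~\ref{cor:avg}(a), and the description of $\upc\mu$ in Lemma~\ref{lem:up}, none of which depends on it.

\begin{proposition}
The clauses of Section~\ref{sec:model} define maps $\de C\colon\Sigma\to\CC$, and \eqref{eq:fix} holds.
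\end{proposition}
\begin{proof}
Dropping the coordinate $\bot$ identifies $\D$ with a closed subset of $[0,1]^\Sigma$, so $\D$ is compact. A set $A$ is up-closed exactly when $AJ\subseteq A$ for every resolution $J$ of $\skp$. Each $\{\delta_\sigma\}$ lies in $\CC$. For $A,A'\in\CC$, the sets $A\oplus_pA'$ and $A\nd A'$ are nonempty, convex by Corollary~\ref{cor:avg}(a), up-closed by linearity, and closed as continuous images of compact sets.

Let $f\colon\Sigma\to\CC$ and $A\in\CC$. The set $f^\dagger(A)$ is nonempty, and it is convex by Lemma~\ref{lem:avg}. It is up-closed because $KJ$ resolves $f$ whenever $K$ does. Hence $\nu\in f^\dagger(A)$ if and only if there is a \emph{witness} $(\mu,(K_\sigma)_\sigma)\in A\times\prod_\sigma f(\sigma)$ such that
\[
  \nu(\tau)\ge\sum_{\sigma\in F}\mu(\sigma)K_\sigma(\tau)
  \qquad\text{for all }\tau\in\Sigma\text{ and all finite }F\subseteq\Sigma .
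\]
For the ``if'' direction, set $K_\bot=\delta_\bot$, so that $\nu\in\upc(\mu K)$. These inequalities are closed conditions on $(\mu,K,\nu)$. So $f^\dagger(A)$ is a projection of a compact set, and it lies in $\CC$.

Finally, the maps $f_j=\Phi^j(\lambda\sigma.\,\D)$ decrease, and by compactness their intersection $f$ takes values in $\CC$. If $\nu\in f_j^\dagger(A)$ for every $j$, then its sets of witnesses are nonempty, compact, and decreasing. A common witness shows that $\nu\in f^\dagger(A)$. Thus $f^\dagger(A)=\bigcap_jf_j^\dagger(A)$, and so $\Phi(f)=f$. By monotonicity, every fixed point of $\Phi$ is contained in every $f_j$. Hence $f$ is the least fixed point under reverse inclusion.
\end{proof}

\end{document}
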